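\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Green function and Poisson kernel estimates
for one-dimensional geometric stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp estimates, due to Grzywny and Ryznar, of the
Green functions and Poisson kernels of half-lines and intervals for the process
generated by $-\log(1+(-\Delta)^{\alpha/2})$, $0<\alpha\le2$. An exact formula
for the change of the Green function when one endpoint is moved reduces
intervals of all lengths to the half-line. The scale invariant Harnack
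inequality and the boundary Harnack principle are not used in the argument, and
both follow from it.
\end{abstract}

\section{Introduction}

Let $X=(X_t,\ t\ge0)$ be the symmetric L\'evy process on the real line with
characteristic exponent
$$\Psi(\xi)=\log(1+|\xi|^\alpha),\qquad 0<\alpha\le2 .$$
This subordinate Brownian motion is called the geometric stable process. Its
exponent varies slowly at infinity, it is recurrent for $\alpha\ge1$, and its
L\'evy density decays exponentially for $\alpha=2$. Each of these features is an
obstacle to the methods designed for stable-like processes.

Grzywny and Ryznar \cite{GR} found sharp estimates of the Green function and the
Poisson kernel of $(0,R)$, $0<R\le\infty$, with constants depending only on
$\alpha$. They start from the half-line. A regularization of the Poisson kernel,
together with bounds for survival probabilities and mean exit times, then yields
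the Harnack inequality and the boundary Harnack principle. These two principles
and a comparison with the stable process lead to the estimates for intervals,
short and long ones being treated separately.

Later work has extended the class of processes. Kim and Mimica \cite{KM1,KM2}
proved Harnack and boundary Harnack inequalities at small scales for a large
family of subordinate Brownian motions. In the transient case they deduced Green
function estimates for bounded $C^{1,1}$ sets, with constants depending on the
diameter. Unimodal processes are studied in \cite{G,GK}. In \cite{KM2,GK}, too,
the sharp boundary behaviour of the Green function is reached through a boundary
Harnack principle.

Here the kernels are estimated directly. Let $V$ be the renewal function of the
ladder height process and let $v=V'$. Our main step is the comparison
\begin{equation}\label{main}
G_{(0,R)}(x,y)\approx\int_0^{x\wedge y}v(x-u)\,v(y-u)\,
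\frac{V(R-x)V(R-y)}{V^2(R-u)}\,du .
\end{equation}
Without the last factor this is the classical formula for the half-line. We get
\eqref{main} by moving the left endpoint from $0$ to $x\wedge y$ in finitely many
steps and adding up the increments. Each increment is given exactly by
Lemma~\ref{increment}, a finite difference analogue of Hadamard's variational
formula and of the Bellman--Krein formula \cite{Bel,Kr} (see \cite{DS} for the
fractional Laplacian). Both kernels of the interval follow from \eqref{main} in a
few lines, for all $R$ at once.

We recover in this way all the main results of \cite{GR}: the kernel estimates
(Theorems \ref{Ghalf}, \ref{Phalf}, \ref{Gint} and \ref{Pint}) and the two
Harnack principles (Theorems \ref{Harnack} and \ref{BHP}). We need no estimates
of exit times and no comparison with stable processes. The facts we quote are
listed in Section~2, and no result proved in \cite{GR} is among them. Statements
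of \cite{GR} are cited from the arXiv version. Two formulas printed there need a
correction, as explained in Remarks \ref{remG} and \ref{remP}.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le cg$, and $f\approx g$ if $f\lesssim g\lesssim f$.
Unless we say otherwise, $c$ depends only on $\alpha$. For $t>0$ put
$$\ell(t)=\log(2+1/t),\qquad
t^*=\begin{cases}t,&\alpha<2,\\ t\wedge1,&\alpha=2.\end{cases}$$
The L\'evy density $\nu$ of $X$ is even and decreases on $(0,\infty)$, where it
satisfies (see \cite{SSV})
\begin{equation}\label{nu}
\nu(t)\approx\frac1{t(1+t)^\alpha}\quad(\alpha<2),\qquad
\nu(t)=\frac{e^{-t}}t\quad(\alpha=2).
\end{equation}

The ascending ladder height process $H$ of $X$ is a subordinator with Laplace
exponent \cite[Corollary 9.7]{F}
\begin{equation}\label{kappa}
\kappa(\lambda)=\exp\left(\frac1\pi\int_0^\infty
\frac{\log\Psi(\lambda s)}{1+s^2}\,ds\right).
\end{equation}
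Its renewal function is $V(t)=\int_0^\infty P(H_s\le t)\,ds$. The next facts hold
whenever $\Psi(\sqrt{\,\cdot\,})$ is an unbounded complete Bernstein function;
see \cite[Section 2.1 and Theorem 4.4]{KMR}. The exponent $\kappa$ is a complete
Bernstein function, $V(0)=0$, the derivative $v=V'$ is completely monotone, and
\begin{equation}\label{ladder}
\int_0^\infty e^{-\lambda s}v(s)\,ds=\frac1{\kappa(\lambda)},\qquad
\kappa(\lambda)\approx\sqrt{\Psi(\lambda)}\approx\frac1{V(1/\lambda)} .
\end{equation}
We set $v=0$ on $(-\infty,0]$. Since $V$ is increasing and concave, we have
$tv(t)\le V(t)$ and $V(t)\le V(\lambda t)\le\lambda V(t)$ for $\lambda\ge1$. We
use this without comment. In particular,
\begin{equation}\label{min}
V(s\wedge t)\approx\frac{V(s)V(t)}{V(s+t)},\qquad s,t>0 .
\end{equation}
For our process \eqref{ladder} gives
\begin{equation}\label{V}
V^2(t)\approx\frac{(1+t)^\alpha}{\ell(t)},\qquad t>0 .
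\end{equation}
As $\ell(t)/\ell(s)\le1+\log(s/t)$ for $t\le s\le1$, it follows that for each
fixed $\beta>0$,
\begin{equation}\label{slow}
\int_t^1\frac{V^\beta(s)}{s^2}\,ds\lesssim\frac{V^\beta(t)}t,\qquad
\int_0^t\frac{ds}{V(s)}\lesssim\frac t{V(t)},\qquad 0<t\le1 .
\end{equation}

Let $D$ be a bounded open interval or an open half-line, $\tau_D$ the first exit
time from $D$, and $G_D$ the Green function of $D$. It is symmetric. It vanishes
outside $D\times D$, because $0$ is regular for both half-lines. For two such
sets $D\subset D'$ the strong Markov property gives
\begin{equation}\label{Hunt}
G_D(x,y)=G_{D'}(x,y)-E^xG_{D'}(X_{\tau_D},y),\qquad x\in D,\ y\ne x .
\end{equation}
By \cite[Theorem VI.20]{B},
\begin{equation}\label{half}
G_{(a,\infty)}(x,y)=\int_a^\infty v(x-u)v(y-u)\,du,\qquad x\ne y .
\end{equation}
(The cited theorem gives this for almost every $y$. Off the diagonal the right
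side is continuous and the left side is finely continuous, so there are no
exceptional points.) Thus $G_{(a,\infty)}(x,\cdot)$ decreases on $(x,\infty)$, and
\begin{equation}\label{crude}
V(x)v(y)\le G_{(0,\infty)}(x,y)\le V(x)v(y-x),\qquad 0<x<y .
\end{equation}

Since $\kappa(\lambda)/\lambda\to0$ at infinity, $H$ has no drift and $X$ does not
creep \cite[Theorem VI.19]{B}. So $X_{\tau_D}\notin\partial D$ almost surely. By
the Ikeda--Watanabe formula \cite{IW}, the law of $X_{\tau_D}$ under $P^x$ has the
density
\begin{equation}\label{IW}
P_D(x,z)=\int_DG_D(x,y)\nu(y-z)\,dy,\qquad x\in D,\ z\notin\overline D,
\end{equation}
called the Poisson kernel. A function $h\ge0$ on $\mathbb R$ is {\em regular
harmonic} in an open set $B$ if $h(x)=E^xh(X_{\tau_B})$ for $x\in B$. It is
{\em harmonic} in $D$ if it is regular harmonic in each bounded open $B$ with
$\overline B\subset D$.

\section{Properties of the exit from an interval}

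We begin with the size of $v$. The device of inverting the derivative of the
Laplace transform is taken from Kim and Mimica \cite{KM1}.

\begin{lem}\label{v}
For $t>0$ we have $v(t)\approx V(t)/(t\ell(t))$. In particular,
$v(2t)\approx v(t)$.
\end{lem}

\begin{proof}
The function $\theta(\xi)=\xi\Psi'(\xi)/\Psi(\xi)$ is comparable to
$1/\log(2+\xi)$. Hence, by \eqref{kappa},
$$\frac{\lambda\kappa'(\lambda)}{\kappa(\lambda)}
=\frac1\pi\int_0^\infty\frac{\theta(\lambda s)}{1+s^2}\,ds
\approx\frac1{\log(2+\lambda)} .$$
The lower bound comes from $s<1$, and the upper bound from
$\log(2+\lambda)\le\log(2+\lambda s)+\log(1+1/s)$. Let $g=V/\ell$, an increasing
function. Differentiating the identity in \eqref{ladder}, we obtain
$$\int_0^\infty e^{-s/t}sv(s)\,ds=\frac{\kappa'(1/t)}{\kappa^2(1/t)}
\approx tg(t).$$
The integral is at least $t^2v(t)/(2e)$, so $tv(t)\lesssim g(t)$. Using this bound
on $(0,\eps t)$, $\eps<1$, we see that the integral is at most
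$c\eps tg(t)+t^2v(\eps t)$. For a small fixed $\eps$ we conclude that
$tv(\eps t)\gtrsim g(t)\ge g(\eps t)$.
\end{proof}

The next estimate appears in \cite[Proposition 3.7]{GR}. We read it off the Green
function of the half-line.

\begin{lem}\label{exit}
For $0<x<R$ we have $P^x(X_{\tau_{(0,R)}}\ge R)\approx V(x)/V(R)$.
\end{lem}

\begin{proof}
Write $G=G_{(0,\infty)}$ and $Z=X_{\tau_{(0,R)}}$. By \eqref{Hunt},
\begin{equation}\label{sweep}
G(x,y)=E^x[G(Z,y);\,Z\ge R],\qquad y>R .
\end{equation}
With \eqref{crude} this gives $V(x)v(y-x)\ge V(R)v(y)P^x(R\le Z<y)$. Letting
$y\to\infty$ and using Lemma~\ref{v}, we get the upper bound.

Now choose $A$ with $V(A)=2V(R)$. For every $\xi$, by \eqref{half},
$$\int_0^AG(\xi,y)\,dy=\int_0^Av(\xi-u)V(A-u)\,du\le V^2(A).$$
Integrating \eqref{sweep} over $R<y<A$ and using \eqref{crude}, we find that
$V(x)V(R)\le4V^2(R)P^x(Z\ge R)$.
\end{proof}

Fix $R$. For $a<x<R$ and $u<x$ define a signed measure and a function by
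$$\mu_a^x(d\xi)=\delta_x(d\xi)-\mathbf 1_{\{\xi\ge R\}}
P^x(X_{\tau_{(a,R)}}\in d\xi),\qquad
M_a(x,u)=\int v(\xi-u)\,\mu_a^x(d\xi).$$

\begin{prop}\label{M}
If $a,u<x<R$ and $\frac12\le\frac{R-a}{R-u}\le2$, then
$$M_a(x,u)\approx v(x-u)\frac{V(R-x)}{V(R-u)} .$$
\end{prop}

\begin{proof}
Put $t=x-u$, $r=R-x$ and $Z=X_{\tau_{(a,R)}}$. Then
$$M_a(x,u)=v(t)P^x(Z\le a)+E^x[v(t)-v(Z-u);\,Z\ge R].$$
By Lemma~\ref{exit} and reflection, the first term is comparable to
$v(t)V(r)/V(r+t)$. The second term is non-negative, and it remains to bound it by
a multiple of the same quantity. If $t\le r$, the trivial bound $v(t)$ suffices.

Let $t>r$, and let $S$ be the position of $H$ at its first passage above $r$. On
$\{Z\ge R\}$ we have $Z=x+S$, so the second term is at most $E[v(t)-v(t+S)]$. The
strong Markov property of $H$ gives
$\int_r^\infty e^{-\lambda s}v(s)\,ds=Ee^{-\lambda S}/\kappa(\lambda)$. Since
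$\kappa$ is increasing and concave,
$$E(1-e^{-\lambda S})=\kappa(\lambda)\int_0^re^{-\lambda s}v(s)\,ds
\le V(r)\kappa(\lambda)\le V(r)\kappa(2/t)e^{\lambda t/2}.$$
Write $v(t)=\int_{[0,\infty)}e^{-\lambda t}m(d\lambda)$ with a measure $m\ge0$.
Integrating the last inequality against $e^{-\lambda t}m(d\lambda)$ yields
\[E[v(t)-v(t+S)]\le V(r)\kappa(2/t)v(t/2)\approx v(t)\frac{V(r)}{V(r+t)} .
\qedhere\]
\end{proof}

\section{Green function and Poisson kernel of the half-line}

The following notation serves for intervals as well. For $0<R\le\infty$ and
distinct $x,y\in(0,R)$ let $d=|x-y|$, $\delta_R(x)=x\wedge(R-x)$,
$$K(d)=\frac1{d\,\ell^2(d)},\qquad
Q_R=\frac{V(\delta_R(x))V(\delta_R(y))}{V^2(d)},$$
and
$$\hat G_R(x,y)=\begin{cases}
(1\wedge Q_R)\,d^{\alpha-1},&\alpha<1,\\[2pt]
\log(1+Q_R),&\alpha=1,\\[2pt]
\dfrac{V(\delta_R(x))V(\delta_R(y))}{1+d+(\delta_R(x)\wedge\delta_R(y))},
&1<\alpha\le2 .
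\end{cases}$$
As in \cite{GR}, the first theorem is a direct evaluation of \eqref{half}.

\begin{thm}\label{Ghalf}
For distinct $x,y>0$,
$$G_{(0,\infty)}(x,y)\approx(1\wedge Q_\infty)K(d)+\hat G_\infty(x,y).$$
\end{thm}

\begin{proof}
Let $x<y$. We omit subscripts and the arguments $x,y$. By \eqref{half},
Lemma~\ref{v} and \eqref{V},
$$G=\int_0^xv(s)v(s+d)\,ds\approx V(x\wedge d)v(d)+\int_{x\wedge d}^xv^2(s)\,ds$$
and $V(d)v(d)\approx K(d)+d^{\alpha-1}$. Note that for $d<1$ each of $1$,
$d^{\alpha-1}$ and $\ell(d)$ is $\lesssim K(d)$.

{\em Case 1: $x\le d$.} Here $Q\approx V(x)/V(d)\le1$, so
$G\approx QK(d)+Qd^{\alpha-1}$. If $d\ge1$, then $\hat G\approx Qd^{\alpha-1}$. If
$d<1$, both $\hat G$ and $Qd^{\alpha-1}$ are $\lesssim QK(d)$.

{\em Case 2: $x>d$.} Here $y\approx x$ and $Q\ge1$. For $s<1$ we have
$v^2(s)\approx V^6(s)/s^2$, so by \eqref{slow} this range contributes
$\lesssim K(d)$ to the last integral. For $s\ge1$ we have
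$v^2(s)\approx s^{\alpha-2}$. With $d_1=d\vee1$ and $x_1=x\vee1$ we get
$$G\approx K(d)+d_1^{\alpha-1}+\int_{d_1}^{x_1}s^{\alpha-2}ds\approx K(d)+B,$$
where $B$ is $d_1^{\alpha-1}$, $\log(1+x_1/d_1)$ or $x_1^{\alpha-1}$ for
$\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. If $d\ge1$, or if $\alpha>1$
and $x\ge1$, then $B\approx\hat G$. Otherwise $|B-\hat G|\lesssim K(d)$. Indeed,
for $\alpha\ne1$ both terms are $\lesssim K(d)$, and for $\alpha=1$ we have
$x_1\lesssim Q\lesssim x_1\ell(d)$.
\end{proof}

\begin{rem}\label{remG}
For $\alpha\le1$ this is the formula of \cite[Theorem 4.4]{GR}. For $\alpha>1$ that
theorem has, in place of $\hat G_\infty$, the function $V(x\wedge y)$ if
$\alpha=2$, and $(xy)^{(\alpha-1)/2}\wedge(V(x)V(y)/d)$ if $\alpha<2$. Let $x<y$.
For $y\le2$ all these functions are $\lesssim V(x)\lesssim(1\wedge Q_\infty)K(d)$,
so the choice is immaterial. For $y>2$ they are comparable to $\hat G_\infty$,
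unless $1<\alpha<2$ and $x<1$. In that range the printed formula must be replaced
by ours. Indeed, as $x\to0$, \eqref{crude} gives
$G_{(0,\infty)}(x,y)/V(x)\to v(y)\approx y^{\alpha/2-1}$, whereas the printed
formula would give $y^{-\alpha/2-1}$.
\end{rem}

For the Poisson kernel we insert \eqref{half} itself into \eqref{IW} and integrate
in $y$ first. This leads to the two integrals below. By Vigon's formula \cite{Vi},
the first one, with $r=\infty$, is the L\'evy density of $H$, although we do not
need this. Put $k(t)=V(t^*)\nu(t)$.

\begin{lem}\label{inner}
For $0<r\le\infty$ and $t>0$,
$$\int_0^rv(s)\nu(s+t)\,ds\approx V(r\wedge t^*)\nu(t).$$
\end{lem}

\begin{proof}
By \eqref{nu}, $\nu(s+t)\approx\nu(t)$ for $s\le t^*$. So it is enough to show that
the integral over $(t^*,\infty)$ is $\lesssim k(t)$. For $t\ge1$ it is at most
$v(t^*)\int_t^\infty\nu(s)\,ds\lesssim v(t^*)t^*\nu(t)\le k(t)$. For $t<1$, by
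\eqref{slow}, it is
$\lesssim1+\int_t^1V(s)s^{-2}ds\lesssim V(t)/t\approx k(t)$.
\end{proof}

For $x,w>0$ define
$$\Pi(x,w)=\begin{cases}
\dfrac{V(x)}{V(w)}\,\dfrac1{(x+w)\log(2+\frac1{x+w})},&\alpha<2,\\[12pt]
\dfrac{V(x\wedge1)}{V(w)}\,\dfrac{e^{-w}}{(x+w)\log(1+\frac1{x+w})},&\alpha=2 .
\end{cases}$$

\begin{lem}\label{outer}
For $x,w>0$,
$$\int_0^xv(x-u)k(u+w)\,du\approx\Pi(x,w).$$
If $\alpha=2$, this remains true when the integrand is multiplied by $1+u$.
\end{lem}

\begin{proof}
Let $L=x+w$.

{\em Case 1: $\alpha<2$ or $L\le2$.} The extra factor for $\alpha=2$ is at most
$3$. By \eqref{nu}, \eqref{V} and Lemma~\ref{v},
$$k\approx\frac v{V^2}=\Big(-\frac1V\Big)'\quad\text{on }(0,L],\qquad
\Pi(x,w)\approx\frac{V(x)v(L)}{V(w)V(L)} .$$
If $x\le w$, then $u+w\approx w\approx L$, and the integral is comparable to
$V(x)v(L)/V^2(L)$. If $x>w$, then $x\approx L$. Splitting at $u+w=L/2$, we see that
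the integral is comparable to
$$v(L)\left(\frac1{V(w)}-\frac1{V(L/2)}\right)+\frac{v(L)}{V(L/2)}
=\frac{v(L)}{V(w)} .$$
Both results are comparable to $\Pi(x,w)$.

{\em Case 2: $\alpha=2$ and $L>2$.} Now $\Pi(x,w)\approx V(x\wedge1)e^{-w}/V(w)$.
For $t\ge1/2$ we have $V(t)\approx t$, $v(t)\approx1$ and $k(t)\approx e^{-t}/t$.
If $x\le1$, then $w>1$ and $k(u+w)\approx e^{-w}/V(w)$, which gives the claim. Let
$x>1$. The range $u<1/2$ contributes a quantity comparable to
$$\int_w^{w+1/2}k(t)\,dt\approx\frac{e^{-w}}{V(w)},$$
where for $w<1/2$ we again used $k\approx(-1/V)'$. For $u\ge1/2$ we have
$(1+u)k(u+w)\lesssim e^{-u/2}e^{-w}/V(w)$. It remains to note that
$\int_0^xv(x-u)e^{-u/2}du\le V(1)+2v(1)$.
\end{proof}

\begin{thm}\label{Phalf}
For $z<0<x$ we have $P_{(0,\infty)}(x,z)\approx\Pi(x,|z|)$.
\end{thm}

\begin{proof}
By \eqref{half} and \eqref{IW},
$$P_{(0,\infty)}(x,z)=\int_0^xv(x-u)\int_0^\infty v(s)\nu(s+u+|z|)\,ds\,du .$$
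Apply Lemmas \ref{inner} and \ref{outer}.
\end{proof}

This is \cite[Theorem 4.7]{GR}.

\section{Green function and Poisson kernel of the interval}

In this section $0<R<\infty$. We first compute the effect of moving the left
endpoint.

\begin{lem}\label{increment}
For $a<b\le x<y<R$,
$$G_{(a,R)}(x,y)-G_{(b,R)}(x,y)=\int_a^bM_a(x,u)M_b(y,u)\,du .$$
\end{lem}

\begin{proof}
By \eqref{half}, for $\xi\ne\eta$,
\begin{equation}\label{diff}
G_{(a,\infty)}(\xi,\eta)-G_{(b,\infty)}(\xi,\eta)
=\int_a^bv(\xi-u)v(\eta-u)\,du .
\end{equation}
We integrate this against $\mu_a^x(d\xi)\mu_b^y(d\eta)$. This measure does not
charge the diagonal, since $x\ne y$ and the exit distributions have densities. The
right side of \eqref{diff} gives the right side of the claim.

In the first term on the left we integrate in $\xi$ first. By \eqref{Hunt} the
result is $G_{(a,R)}(x,\eta)$. This vanishes for $\eta\ge R$, so its integral
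against $\mu_b^y$ is $G_{(a,R)}(x,y)$. In the second term we integrate in $\eta$
first and get $G_{(b,R)}(\xi,y)$. For the same reason its integral against
$\mu_a^x$ is $G_{(b,R)}(x,y)$.

To justify Fubini's theorem, observe that all three terms of \eqref{diff} lie
between $0$ and $G_{(a,\infty)}(\xi,\eta)$, and that for $\eta\ge y$, by
\eqref{Hunt},
\[\int G_{(a,\infty)}(\xi,\eta)\,|\mu_a^x|(d\xi)\le2G_{(a,\infty)}(x,\eta)
\le2G_{(a,\infty)}(x,y)<\infty .\qedhere\]
\end{proof}

\begin{prop}\label{product}
The comparison \eqref{main} holds for all distinct $x,y\in(0,R)$.
\end{prop}

\begin{proof}
Let $x<y$. Choose $0=a_0<a_1<\dots<a_n=x$ with $R-a_{i+1}\ge(R-a_i)/2$. By
Lemma~\ref{increment} and Proposition~\ref{M}, the difference
$G_{(a_i,R)}(x,y)-G_{(a_{i+1},R)}(x,y)$ is comparable to the part of the integral
in \eqref{main} over $(a_i,a_{i+1})$, with constants depending only on $\alpha$.
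Sum over $i$ and recall that $G_{(x,R)}(x,y)=0$.
\end{proof}

\begin{thm}\label{Gint}
For distinct $x,y\in(0,R)$,
$$G_{(0,R)}(x,y)\approx(1\wedge Q_R)K(d)+\hat G_R(x,y).$$
\end{thm}

\begin{proof}
By symmetry and reflection we may assume that $x<y$ and $x+y\le R$. Then
$R-u\approx R-x\approx R$ in \eqref{main}, and so
\begin{equation}\label{ratio}
G_{(0,R)}(x,y)\approx\rho\,G_{(0,\infty)}(x,y),\qquad\rho=\frac{V(R-y)}{V(R)} .
\end{equation}
Moreover $\delta_R(x)=x\le\delta_R(y)$, and $V(\delta_R(y))\approx\rho V(y)$ by
\eqref{min}. Hence $Q_R\approx\rho Q_\infty$. If $y<2x$, then $y<2R/3$ and
$\rho\approx1$. If $y\ge2x$, then $Q_\infty\le2$. In both cases
$1\wedge Q_R\approx\rho(1\wedge Q_\infty)$ and $\hat G_R\approx\rho\,\hat G_\infty$.
Theorem~\ref{Ghalf} finishes the proof.
\end{proof}

\begin{rem}
Theorems 6.2 and 6.3 of \cite{GR} state this estimate in three regimes. We keep the
assumptions $x<y$ and $x+y\le R$.

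If $R<4$, then $Q_R\lesssim\ell(d)$ and $\hat G_R\lesssim(1\wedge Q_R)K(d)$. Only
the first term remains, and in it $\ell(d)\approx\log(1+1/d)$.

If $R\ge4$ and $d\le1$, then $\rho\approx1$. By \eqref{ratio} and domain
monotonicity,
$G_{(0,R)}(x,y)\approx G_{(0,\infty)}(x,y)\wedge G_{(0,\infty)}(R-x,R-y)$.

If $R\ge4$ and $d>1$, only $\hat G_R$ remains. For $\alpha<2$ it takes the form
given in \cite{GR}, because $V^2(d)\approx d^\alpha$ and
$1+d+x\approx d\vee\sqrt{\delta_R(x)\delta_R(y)}$. For $\alpha=2$ it is comparable
to $\rho V(x)\approx V(x)V(R-y)/R$, again as in \cite{GR}.
\end{rem}

\begin{thm}\label{Pint}
For $z<0<x<R$,
$$P_{(0,R)}(x,z)=P_{(0,R)}(R-x,R-z)\approx\frac{V(R-x)}{V(R+|z|^*)}\,\Pi(x,|z|).$$
\end{thm}

\begin{proof}
The equality follows by reflection. Put $w=|z|$. By \eqref{IW} and \eqref{main},
with $r=R-u$,
$$P_{(0,R)}(x,z)\approx\int_0^xv(x-u)\frac{V(R-x)}{V(r)}
\int_0^rv(s)\frac{V(r-s)}{V(r)}\,\nu(s+u+w)\,ds\,du .$$
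The ratio $V(r-s)/V(r)$ is at most $1$, and it is at least $1/2$ for $s\le r/2$. By
Lemma~\ref{inner}, the inner integral is therefore comparable to
$V(r\wedge(u+w)^*)\nu(u+w)$. Now \eqref{min} gives
$$P_{(0,R)}(x,z)\approx\int_0^x\frac{V(R-x)}{V(R-u+(u+w)^*)}\,v(x-u)k(u+w)\,du .$$
For $\alpha<2$ the denominator equals $V(R+w)$. For $\alpha=2$ it equals
$V((R+w)\wedge(R-u+1))$. This lies between $V(R+w^*)/(1+u)$ and $V(R+w^*)$, because
$(1+u)(R-u+1)\ge R+1$. In both cases Lemma~\ref{outer} completes the proof.
\end{proof}

\begin{rem}\label{remP}
By \eqref{V}, Theorem~\ref{Pint} reduces to each of the formulas of
\cite[Theorem 6.4]{GR} in the corresponding range, with one proviso. For $\alpha<2$
and $|z|>2\wedge R$ the factor $1/\ell(x-z)$ is omitted there. This is harmless when
$x-z$ is bounded away from $0$, but for small $R$ the factor is needed. Without it,
the integral of $P_{(0,R)}(R/2,z)$ over $-1<z<-R$ would be of order $\log(1/R)$ as
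$R\to0$.
\end{rem}

\section{Boundary Harnack principle}

Both Harnack principles now follow by comparing Poisson kernels. The next theorem
contains Theorems 5.3 and 6.5 of \cite{GR}.

\begin{thm}[Harnack inequality]\label{Harnack}
Let $r>0$ and let $h\ge0$ be harmonic in $(-2r,2r)$. Then $h(x)\approx h(y)$ for
$|x|,|y|\le7r/4$. Moreover, let $1<p\le3/2$ and $I=\int_{|z|>pr}h(z)\nu(z)\,dz$.
Then for $|x|<r$, with constants depending on $\alpha$ and $p$,
$$h(x)\approx V^2(r)I\quad(\alpha<2),\qquad
V^2(r)I\lesssim h(x)\lesssim e^{2r}V^2(r)I\quad(\alpha=2).$$
\end{thm}

\begin{proof}
The estimate in Theorem~\ref{Pint} changes by a bounded factor when $x$ and $R-x$
do. Hence for $D=(-15r/8,15r/8)$ we have $P_D(x,z)\approx P_D(y,z)$. Integration
against $h$ gives the first claim.

In the second claim we may thus take $x=0$. We have
$h(0)=\int_{|z|>r}P(z)h(z)\,dz$, where $P=P_{(-r,r)}(0,\cdot)$. For $|z|>pr$,
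Theorem~\ref{Pint} and \eqref{V} give $P(z)\approx V^2(r)\nu(z)$, except that
$P(z)\approx e^r\nu(z)$ if $\alpha=2$ and $r>1$. So this part of the integral obeys
the asserted bounds.

The integral of $P$ over $r<|z|<pr$ is $\lesssim1/\ell(r)$. This is trivial for
$r\ge1$, and for $r<1$ it follows from Theorem~\ref{Pint} and \eqref{slow}. On the
same set $h\lesssim I/(r\nu(7r/4))$, by the first claim. The product of these two
bounds is $\lesssim V^2(r)I$ for $\alpha<2$, and $\lesssim e^{2r}V^2(r)I$ for
$\alpha=2$.
\end{proof}

\begin{thm}[Boundary Harnack principle]\label{BHP}
Let $r>0$ and let $h\ge0$ be regular harmonic in $(0,2r)$ and vanish in $(-2r,0)$.
Then
$$\frac{V(x)}{V(r)}\,h(r)\lesssim h(x)\lesssim\frac{V(x^*)}{V(r^*)}\,h(r),
\qquad 0<x<r .$$
\end{thm}

\begin{proof}
By Theorem~\ref{Pint}, the ratio $P_{(0,2r)}(x,z)/P_{(0,2r)}(r,z)$ is comparable to
$V(x)/V(r)$ for $z>2r$, and to $V(x^*)/V(r^*)$ for $z\le-2r$. The first of these
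numbers does not exceed the second. Integration against $h$ ends the proof.
\end{proof}

For $\alpha<2$ this is \cite[Theorem 5.5]{GR}. For $\alpha=2$ we have
$V(x^*)/V(r^*)\le(1\vee r)V(x)/V(r)$, so the factors $e^{-2r}$ and $e^{2r}$ in that
theorem improve to $1$ and $1\vee r$.

\begin{thebibliography}{99}

\bibitem{Bel} R. Bellman, Functional equations in the theory of dynamic
programming. VII. A partial differential equation for the Fredholm resolvent,
{\em Proc. Amer. Math. Soc.} 8 (1957), 435--440.

\bibitem{B} J. Bertoin, {\em L\'evy Processes}, Cambridge University Press,
Cambridge, 1996.

\bibitem{DS} S. M. Djitte, F. Sueur, A few representation formulas for solutions of
fractional Laplace equations, arXiv:2309.09114.

\bibitem{F} B. Fristedt, Sample functions of stochastic processes with stationary,
independent increments, in: {\em Advances in Probability and Related Topics},
Vol.~3, Dekker, New York, 1974, 241--396.

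\bibitem{G} T. Grzywny, On Harnack inequality and H\"older regularity for isotropic
unimodal L\'evy processes, {\em Potential Anal.} 41 (2014), 1--29.

\bibitem{GK} T. Grzywny, M. Kwa\'snicki, Potential kernels, probabilities of hitting
a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy
processes, {\em Stochastic Process. Appl.} 128 (2018), 1--38.

\bibitem{GR} T. Grzywny, M. Ryznar, Potential theory of one-dimensional geometric
stable processes, {\em Colloq. Math.} 129 (2012), 7--40; arXiv:1107.0745.

\bibitem{IW} N. Ikeda, S. Watanabe, On some relations between the harmonic measure
and the L\'evy measure for a certain class of Markov processes,
{\em J. Math. Kyoto Univ.} 2 (1962), 79--95.

\bibitem{KM1} P. Kim, A. Mimica, Harnack inequalities for subordinate Brownian
motions, {\em Electron. J. Probab.} 17 (2012), no.~37.

\bibitem{KM2} P. Kim, A. Mimica, Green function estimates for subordinate Brownian
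motions: stable and beyond, {\em Trans. Amer. Math. Soc.} 366 (2014), 4383--4422.

\bibitem{Kr} M. G. Krein, On a new method of solution of linear integral equations
of first and second kinds, {\em Dokl. Akad. Nauk SSSR} 100 (1955), 413--416.

\bibitem{KMR} M. Kwa\'snicki, J. Ma\l{}ecki, M. Ryznar, Suprema of L\'evy processes,
{\em Ann. Probab.} 41 (2013), 2047--2065.

\bibitem{SSV} H. \v{S}iki\'c, R. Song, Z. Vondra\v{c}ek, Potential theory of
geometric stable processes, {\em Probab. Theory Related Fields} 135 (2006),
547--575.

\bibitem{Vi} V. Vigon, Votre L\'evy rampe-t-il?, {\em J. London Math. Soc.} 65
(2002), 243--256.

\end{thebibliography}

\end{document}
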